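# A Threshold Charge for Binding Between Like-Charge Surfaces in Polar Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two equally charged plates in an aqueous mixture, using nonlinear Poisson–Boltzmann theory with preferential solvation. We prove that their adhesion energy never decreases when the surface charge is raised, whatever the temperature or salt content. A globally stable bound state therefore exists above a single threshold charge and not below it. The threshold is zero if the correlation length exceeds the Debye length, and positive if it is shorter. It is infinite if the bulk free energy obeys an explicit inequality, and the plates then repel at all distances. Near coexistence we obtain the threshold, the adhesion energy and the equilibrium distance in closed form. We also give upper and lower bounds on the adhesion energy.

---

Whether equally charged objects in an electrolyte can bind is an old question of colloid science. In a single solvent, Poisson–Boltzmann (PB) theory says that they cannot, and this has been proved for a wide class of geometries and local theories [1–3]. Attraction must then come from effects that the theory omits, such as counterion correlations [4]. A mixture is different, because its composition responds to the field and to the ions [5,6]. Samin and Tsori [7] found that this response can make like-charge plates attract on the PB level. A water-rich phase condenses between the plates at a distance $D_t$, and the grand potential has a metastable or globally stable minimum at a distance $D_e$. They showed this numerically and derived approximations in two limits.

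Later work added a linear theory and numerical studies of prewetting and bridging [8]. For walls with a chemical preference for one solvent, attraction was found to set in when the correlation length $\xi$ is about the Debye length $\kappa^{-1}$ [9]. It was also noted that charge gives a wall an effective preference for water [10], and that solvation and adsorption forces are not additive [11]. These treatments are numerical or perturbative. To our knowledge, none determines the set of charges for which a bound state exists.

In this Letter we prove that this set is a half-line, and we locate its end point. We neither linearize the equations nor assume mirror symmetry. The key observation is that when the distance is free to adjust, the electric displacement can replace the coordinate. The coupled problem then becomes a problem for one curve, and solutions with different charges can be compared directly.

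We consider the model of Ref. [7]. Plates at $z=\pm D/2$ carry $\sigma>0$ elementary charges per unit area and have no short-range preference for either solvent. All fields depend on $z$ only. Energies are in units of $T$ and the potential $\psi$ is in units of $T/e$. A prime denotes $d/dz$ and a subscript $\phi$ denotes $\partial/\partial\phi$.

The water fraction $\phi$ has the free energy $v_0f_b=\phi\log\phi+(1-\phi)\log(1-\phi)+\chi\phi(1-\phi)$ and a square-gradient coefficient $C>0$. The reduced permittivity $\varepsilon(\phi)=1/(4\pi l_B)$ is linear in $\phi$, where $l_B$ is the local Bjerrum length. Each ion has solvation energy $-\Delta u\,\phi$. We assume $\Delta u\ge0$ and $\varepsilon_\phi\ge0$, not both zero. The reservoir has composition $\phi_0\le1/2$, and we treat two cases together:

$$
\begin{aligned}
\text{salt of density }n_0:&\quad \nu=1,\quad N(\phi)=2n_0e^{\Delta u(\phi-\phi_0)},\quad c(\psi)=\cosh\psi-1,\\
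\text{counterions only}:&\quad \nu=0,\quad N(\phi)=v_0^{-1}e^{\Delta u(\phi-\phi_0)},\quad c(\psi)=e^{\psi}.
\end{aligned}
$$

Let $U(\phi)$ be $f_b-\nu N$ minus its tangent at $\phi_0$. This is the excess grand potential density of the neutral liquid. The reservoir is assumed stable: $U>0$ for $\phi\ne\phi_0$, and $U_{\phi\phi}(\phi_0)>0$. Then $\xi^2=C/U_{\phi\phi}(\phi_0)$ and $\kappa^2=\nu N(\phi_0)/\varepsilon(\phi_0)$.

We use the displacement $m=\varepsilon\psi'$ as a variable, so that equilibrium is a true minimum [12]. Minimizing over the ion densities at fixed $\rho=m'=n^--n^+$ gives the excess grand potential per unit area,

$$
\Omega=\int\Big[\frac C2\phi'^2+U(\phi)+F(\phi,m')+\frac{m^2}{2\varepsilon(\phi)}\Big]dz,\qquad F(\phi,\rho)=\sup_\psi\,[\rho\psi-N(\phi)c(\psi)], \tag{1}
$$

with $m(\pm D/2)=\pm\sigma$. We call the first two terms the solvent part and the last two the electrostatic part. The electrostatic part does not increase when $\phi$ is raised. With $q=Nc(\psi)$, the Euler–Lagrange equations are

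$$
\varepsilon\psi'=m,\qquad m'=N\frac{dc}{d\psi},\qquad C\phi''=U_\phi-\Delta u\,q-\frac{\varepsilon_\phi m^2}{2\varepsilon^2}, \tag{2}
$$

and $\phi'=0$ at the plates. With salt, the maximum principle gives $\psi>0$. In both cases, therefore, $m'=\varrho(q)>0$, where $\varrho(q)=\sqrt{q(q+2\nu N)}$. The osmotic pressure is the first integral

$$
\Pi=\frac C2\phi'^2-U+q-\frac{m^2}{2\varepsilon}. \tag{3}
$$

Let $\Omega(D)$ be the minimum of Eq. (1). The adhesion energy is

$$
W(\sigma)=\Omega(\infty)-\inf_D\Omega(D)\ \ge 0 .
$$

Our results involve the following functions of the bulk liquid, the first of which is Cahn's interfacial integral [13]:

$$
K(\phi)=\int_{\phi_0}^{\phi}\!\sqrt{2CU}\,d\phi,\qquad G(\phi)=U_\phi-\Delta u\,U-\sqrt{C/\varepsilon}\;\varrho(U),
$$

$$
R(\phi,m)=\frac{U+m^2/2\varepsilon}{N},\qquad \Psi(\phi,m)=c^{-1}(R),\qquad I(\phi)=\int_0^\sigma\Psi(\phi,m)\,dm .
$$

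With salt, $\Psi$ is the nonnegative root. We write $I_0(\phi)$ for $I(\phi)$ with $U$ omitted. It is the Gouy–Chapman energy of one plate in a uniform solvent, and it decreases with $\phi$.

Let $\Phi(\sigma)$ be the largest minimizer of $R(\cdot,\sigma)$ on $[\phi_0,1]$. We have $\Phi<1$ because $U_\phi\to\infty$ as $\phi\to1$. Also $\Phi\to\phi_0$ as $\sigma\to0$, because $U(\Phi)/N(\Phi)\le R(\phi_0,\sigma)$.

We find five results, of which the first is the central one.

**(i)** *$W(\sigma)$ is nondecreasing. Hence there is a threshold $\sigma_c\in[0,\infty]$ such that $W=0$ for $\sigma<\sigma_c$, while for $\sigma>\sigma_c$ the grand potential has a global minimum of depth $W>0$ at a finite distance $D_e$. With counterions only, $W$ is also nondecreasing in $\Delta u$.*

**(ii)** *If $G\ge0$ on $(\phi_0,1)$, every solution of Eq. (2) has $\Pi>0$, for all $\sigma$ and $D$, and $\sigma_c=\infty$. In general, for all $\sigma$,*

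$$
W\le 2K(\phi_+),\qquad \phi_+=\sup\{\phi>\phi_0:\ G(\phi)<0\}, \tag{4}
$$

*where $\phi_+=\phi_0$ if the set is empty.*

This statement includes metastable and unstable solutions. With counterions only, $G\ge0$ reads $d\log U/d\phi\ge\Delta u+\sqrt{4\pi l_BC}$. It holds, for example, for convex $U$ when $\Delta u$ and $Cl_B$ are small enough.

For a bound in the other direction, put $\bar\varepsilon=\varepsilon(\Phi)$ and

$$
d(P)=2\int_0^\infty\frac{dm}{\varrho_0(P+m^2/2\bar\varepsilon)}\le\pi\sqrt{2\bar\varepsilon/P},
$$

where $\varrho_0$ is $\varrho$ with $N=N(\phi_0)$. The inverse function $P(D)$ is the ordinary PB pressure between infinitely charged plates. Its potential is $V(D)=\int_D^\infty P\le2\pi^2\bar\varepsilon/D$. We call $\beta\in(\phi_0,1)$ *admissible* if $2I_0(\beta)>\Omega(\infty)$.

**(iii)** *Every $\beta$ close enough to $\phi_0$ is admissible, and any given $\beta<1$ is admissible for large $\sigma$. Let $\beta$ be admissible, and let $a\in(\phi_0,\beta]$ be such that $U>U(a)$ on $(a,\beta]$. Put $\Gamma=K(\beta)-\int_a^\beta\sqrt{2C[U-U(a)]}\,d\phi$. Then, for every $D$,*

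$$
\Omega(D)-\Omega(\infty)\le U(a)D-2\Gamma+V(D), \tag{5}
$$

*and consequently*

$$
W\ge2\Gamma-\int_0^{U(a)}d(P)\,dP\ \ge\ 2\Gamma-2\pi\sqrt{2\bar\varepsilon U(a)} . \tag{6}
$$

Since $\Gamma\propto\sqrt C$, the threshold is finite in any mixture with large enough $Cl_B$, however weak the preference of the ions for water.

**(iv)** *$\sigma_c=0$ if $\kappa\xi>1$. If $\kappa\xi<1$, which includes the case of counterions only, then $\sigma_c>0$.*

Binding thus needs neither a phase transition nor preferential solvation. For $\kappa\xi>1$, a dielectric contrast alone binds plates of any nonzero charge.

The last result concerns the approach to coexistence. Here $U$ has a second minimum at $\phi_h>\phi_0$, of height $\delta=U(\phi_h)\to0^+$. We assume that the limiting $U$ has just these two zeros, both nondegenerate, and that $\kappa\xi<1$ in the limit. A subscript $h$ marks values at $\phi_h$. Define

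$$
y=\frac{\sigma}{\sqrt{2\varepsilon_h\delta}},\qquad r^2=\frac{\varepsilon_hN_h}{\varepsilon(\phi_0)N(\phi_0)}>1,\qquad \kappa_h^2=\frac{N_h}{\varepsilon_h}.
$$

**(v)** *As $\delta\to0$, $\sigma_c\simeq y_c\sqrt{2\varepsilon_h\delta}$, where $y_c$ is the unique positive zero of the square bracket in Eq. (7) for salt, or in Eq. (8) for counterions only. At fixed $y>y_c$, respectively,*

$$
W\simeq\frac{2\delta}{\kappa_h}\Big[ry^2-y\sqrt{1+y^2}-\operatorname{arsinh}y\Big],\qquad D_e\simeq\frac2{\kappa_h}\operatorname{arsinh}y, \tag{7}
$$

$$
W\simeq2\sigma\Big[2\log r-\log(1+y^{-2})-\frac2y\arctan y\Big],\qquad D_e\simeq2\sqrt{\frac{2\varepsilon_h}{\delta}}\,\arctan y . \tag{8}
$$

*With salt, at fixed $y$ and $D$,*

$$
\frac{\kappa_h\Omega(D)}{2\delta}\to\min\Big\{ry^2\coth\frac{\kappa D}2,\ \ \frac{\kappa_hD}2+y^2\coth\frac{\kappa_hD}2\Big\}. \tag{9}
$$

Here $\simeq$ means that the ratio tends to one. The two branches of Eq. (9) are the water-poor and water-rich states. Their crossing gives $D_t$ for any ratio of $D_t$ to the Debye length. For $y\ll1$, Eq. (8) reduces to the ideal-gas distance $D_e=2\sigma/\delta$.

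We now derive these results, starting with a reduction to half of the gap. A *profile* is a pair $(\phi,m)$ on an interval $0\le z\le L$ of any finite length, with $m(0)=0$ and $m(L)=\sigma$. Its energy is the integral in Eq. (1), and $b=\phi(L)$ is its wall composition. It is *pinned* if $\phi(0)=\phi_0$. Let $\omega$ and $\omega_\infty$ be the infima of the energy over all profiles and over pinned profiles.

Any state of the gap can be cut into two profiles at a zero of $m$, and any profile can be doubled by reflection. Hence $\inf_D\Omega=2\omega$. A pinned profile can be continued by bulk liquid at no cost, and the tail of an isolated double layer can be cut off at arbitrarily small cost. Hence $\Omega(\infty)=2\omega_\infty$, and

$$
W=2(\omega_\infty-\omega).
$$

Because $L$ is free, pieces of profiles can be joined wherever their values of $(\phi,m)$ agree, and their energies add. This is the setting of the Maupertuis principle in mechanics.

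Three elementary facts are needed. First, choosing $\psi=\Psi(\phi,m)$ in the definition of $F$ shows that, for any piece with $m'\ge0$,

$$
\text{energy}\ \ge\int\Psi(\phi,m)\,dm . \tag{10}
$$

Equality holds for a *flat piece*, on which $\phi$ is constant and $m'=\varrho(U+m^2/2\varepsilon)$. A flat piece has finite length if $\phi>\phi_0$. In the same way, a profile with $m'\ge0$ and $\phi\le b$ has electrostatic part at least $I_0(b)$.

Second, a piece joining compositions $\phi_0\le a_1\le a_2$ has solvent part at least $K(a_2)-K(a_1)$. A piece with $m\equiv0$ can come arbitrarily close to this energy. Attaching such a piece to any profile with $\phi(0)\ge\phi_0$ gives

$$
\omega_\infty\le K(\phi(0))+\text{energy}. \tag{11}
$$

Third, since $\varepsilon N$ increases with $\phi$,

$$
R(a_2,m)-R(a_1,m)\ \text{ decreases with } m\ge0\ \text{ whenever } a_2>a_1 . \tag{12}
$$

We call a profile *regular* if $m'>0$, $\phi$ is nondecreasing, $\phi\ge\phi_0$, and

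$$
R(b,\sigma)\le R(\phi,\sigma)\quad\text{for all }\phi\in[\phi_0,b]. \tag{13}
$$

This implies $b\le\Phi$. Every profile can be made regular in three steps, none of which raises its energy or unpins it.

1. Replace $\phi$ by $\max(\phi,\phi_0)$, which raises no term of Eq. (1). Then minimize over $m$ at fixed $\phi$. This is a convex PB problem, and its solution has $\rho>0$.

2. Replace $\phi$ and $\rho$ by their increasing rearrangements $\phi^*$ and $\rho^*$. We use two classical inequalities: $\int(\phi^{*\prime})^2\le\int\phi'^2$ [14], and $\int H(f^*,g^*)\le\int H(f,g)$ whenever the mixed second derivative of $H$ is nonpositive [15]. The integral of $U$ is unchanged. The second inequality applies to $F(\phi,\rho)$. It also applies to $m^2/\varepsilon(\phi)$, in which $m^2$ is already increasing. Finally, the new displacement $\int_0^z\rho^*$ is at most the old one.

3. If $b>\phi_0$, let $b_1$ minimize $R(\cdot,\sigma)$ on $[\phi_0,b]$. Then $b_1>\phi_0$, because $R_\phi(\phi_0,\sigma)<0$. By Eq. (12), $\Psi(b_1,m)\le\Psi(\phi,m)$ for $b_1\le\phi\le b$ and $m\le\sigma$. By Eq. (10), the part where $\phi>b_1$ can be replaced by a flat piece at $b_1$ at no extra cost.

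On a regular profile, $\phi$ is a continuous function of $m$.

Result (i) now follows from a crossing argument, of a type familiar in submodular optimization [16]. Let $\sigma_1<\sigma_2$. Take a regular profile $\phi_1(m)$ for $\sigma_1$, with wall composition $b$, and a regular pinned profile $\phi_2(m)$ for $\sigma_2$. At $m=0$ we have $\phi_1\ge\phi_2$.

If the two curves meet at some $m\le\sigma_1$, exchange their parts beyond that point. This produces a profile for $\sigma_2$ and a pinned profile for $\sigma_1$, with the same total energy.

If they do not meet, then $\phi_2(\sigma_1)<b$. Cut $\phi_2$ at $m=\sigma_1$. The part with $m\le\sigma_1$ is a pinned profile for $\sigma_1$. By Eqs. (12) and (13), $\Psi(b,m)\le\Psi(\phi,m)$ for $\phi_0\le\phi\le b$ and $m\ge\sigma_1$. So in the remaining part, the portion with $\phi_2<b$ can be replaced by a flat piece at $b$ at no extra cost. That part now starts at $(b,\sigma_1)$, and attaching it to $\phi_1$ gives a profile for $\sigma_2$.

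In both cases, taking infima yields

$$
\omega(\sigma_2)+\omega_\infty(\sigma_1)\le\omega(\sigma_1)+\omega_\infty(\sigma_2),
$$

which is $W(\sigma_2)\ge W(\sigma_1)$.

With counterions only, $\Delta u$ enters the energy solely through $-\Delta u\int(\phi-\phi_0)\,dm$. Take a regular profile $\phi_1$ for $\Delta u_1$ and a regular pinned profile $\phi_2$ for $\Delta u_2>\Delta u_1$, at the same charge. Exchange their parts *before* the first meeting point $m_*$, setting $m_*=\sigma$ if there is none. The total energy changes by $-(\Delta u_2-\Delta u_1)\int_0^{m_*}(\phi_1-\phi_2)\,dm\le0$. The pinned profile now belongs to $\Delta u_1$, so $W$ is nondecreasing in $\Delta u$.

It remains to show that $\omega$ is attained when $W>0$. Along a minimizing sequence of regular profiles the electrostatic part is at least $I_0(1)$, so the solvent part is bounded. The length $L$ stays bounded: otherwise $\phi(0)\to\phi_0$ along a subsequence, and Eq. (11) gives $\omega\ge\omega_\infty$. It also stays away from zero, since $F$ is superlinear in $\rho$. The integrand is convex and superlinear in $(\phi',m')$, so the direct method gives a minimizer, which we may take to be regular. It has $\phi_0\le\phi\le\Phi<1$ and therefore solves Eq. (2), with $\phi'=0$ at both ends. Stationarity in $L$ gives $\Pi=0$. We call this minimizer the bound state, and $D_e=2L$.

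To prove (ii), take any solution of Eq. (2) with $\Pi\le0$. At the minimum of $\phi$ we have $\phi''\ge0$, and hence $U_\phi\ge0$. Below $\phi_0\le1/2$ we have $U_{\phi\phi}\ge U_{\phi\phi}(\phi_0)>0$, so $U_\phi<0$ there. Thus $\phi\ge\phi_0$ everywhere.

Let $z_0$ be the zero of $m$, and orient the axis so that $\phi'(z_0)\ge0$. The quantity

$$
w=\sqrt C\,\phi'-m/\sqrt\varepsilon
$$

is nonnegative at $z_0$ and negative at $z=D/2$. From Eq. (2),

$$
\sqrt C\,w'=U_\phi-\Delta u\,q-\sqrt{C/\varepsilon}\,\varrho(q)+\frac{\varepsilon_\phi m}{2\varepsilon^{3/2}}\,w .
$$

From Eq. (3) and $\Pi\le0$,

$$
q-U\le-\tfrac12\,w\,\big(\sqrt C\,\phi'+m/\sqrt\varepsilon\big).
$$

The function $\varrho$ is increasing and concave, with $\varrho(0)=0$. So $\varrho(q)-\varrho(U)\le(q-U)_+\,\varrho(q)/q$, where $q$ is bounded away from zero in the gap. Combining these relations, for some constant $M$,

$$
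\sqrt C\,w'\ge G(\phi)-M|w| . \tag{14}
$$

Let $z_1=\inf\{z>z_0:w<0\}$. Then $w(z_1)=0$, and $\phi'\ge0$ on $[z_0,z_1]$. If $G(\phi(z))\ge0$ for all $z$ near $z_1$, Eq. (14) and Gronwall's inequality keep $w\ge0$ beyond $z_1$, a contradiction. So $G(\phi(z))<0$ at points arbitrarily close to $z_1$. This proves the first claim, and it shows that $\phi(z_0)\le\phi(z_1)\le\phi_+$. Applying this to the bound state and using Eq. (11) gives Eq. (4).

For (iii) we first check admissibility. The Gouy–Chapman layer with $\phi\equiv\phi_0$ has energy $I_0(\phi_0)$. Raising $\phi$ slightly near the wall lowers the electrostatic part at first order and raises the solvent part only at second order. So $\omega_\infty<I_0(\phi_0)$, and every $\beta$ near $\phi_0$ is admissible.

Next, $\partial\Psi/\partial U\le1/(U+m^2/2\varepsilon)$ implies $I-I_0\le\pi\sqrt{2\varepsilon U}$. Applying Eq. (11) to a flat profile at a fixed $\phi\in(\beta,1)$ then bounds $\omega_\infty-I_0(\phi)$ uniformly in $\sigma$. On the other hand, $I_0(\beta)-I_0(\phi)\to\infty$ as $\sigma\to\infty$, because its integrand tends to $\log[(\varepsilon N)(\phi)/(\varepsilon N)(\beta)]>0$. So $\beta$ is admissible for large $\sigma$.

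Now take a regular pinned profile with energy below $I_0(\beta)$ and arbitrarily close to $\omega_\infty$. Its wall composition exceeds $\beta$. Write its composition as $p(s)$, where $s$ is the distance from the wall, and continue it by $\phi_0$. Let $h(s)$ start at $\beta$, decrease according to $C(dh/ds)^2/2=U(h)-U(a)$, and stay at $a$ once it arrives there. Our trial composition on $0<s<L=D/2$ is $\tilde\phi=\max(p,h)$.

The solvent parts $S$ on $(0,L)$ satisfy $S[\tilde\phi]=S[p]+S[h]-S[\min(p,h)]$, with

$$
S[h]\le U(a)L+\int_a^\beta\!\sqrt{2C[U-U(a)]}\,d\phi,\qquad S[\min(p,h)]\ge K(\beta)-K(p(L)).
$$

The part of $p$ beyond $L$ has solvent energy at least $K(p(L))$. Hence $S[\tilde\phi]$ exceeds the total solvent part of $p$ by at most $U(a)L-\Gamma$.

Let $\mathcal E(l)$ be the least electrostatic energy for the composition $\tilde\phi$ on $(0,l)$. For large $l$ it is at most the electrostatic part of $p$, since $\tilde\phi\ge p$. By convex duality,

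$$
\mathcal E(l)=\max_\psi\Big\{\sigma\psi(0)-\int_0^l\Big[\frac\varepsilon2\Big(\frac{d\psi}{ds}\Big)^2+Nc(\psi)\Big]ds\Big\}.
$$

Let $q_l$ be the value of $q$ at $s=l$ for the maximizer. Extending the maximizer by a constant, and using that $N$ does not increase with $s$, gives $\mathcal E(l)-\mathcal E(l_1)\le(l_1-l)q_l$ for $l_1>l$.

For ions in equilibrium in any composition that is nondecreasing towards the wall,

$$
\Big(q-\frac{m^2}{2\varepsilon}\Big)'=\phi'\Big(\Delta u\,q+\frac{\varepsilon_\phi m^2}{2\varepsilon^2}\Big)\ge0 . \tag{15}
$$

As $\phi_0\le\tilde\phi\le\Phi$, it follows that $q\ge q_l+m^2/2\bar\varepsilon$ and $l=\int_0^\sigma dm/\varrho(q)\le d(q_l)/2$. In other words, $q_l\le P(2l)$. Summing over small steps in $l$ gives $\mathcal E(L)\le\mathcal E(l)+V(D)/2$ for all $l>L$. Adding the solvent and electrostatic estimates and doubling the profile proves Eq. (5). Minimizing its right side over $D$ gives Eq. (6).

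To prove (iv), suppose first that $\kappa\xi>1$. Put $\bar\kappa^2=N(\phi_0)/\bar\varepsilon$. Since $\Phi\to\phi_0$, we have $\bar\kappa\xi>1$ for all small $\sigma$. Fix such a $\sigma$ and an admissible $\beta$ with $U_\phi>0$ on $(\phi_0,\beta]$, and let $a\to\phi_0$. From $\sqrt U-\sqrt{U-U(a)}\ge U(a)/(2\sqrt U)$,

$$
2\Gamma\ge U(a)\int_a^\beta\sqrt{2C/U}\,d\phi=U(a)\Big[\xi\log\frac1{U(a)}+O(1)\Big].
$$

From $\varrho_0(q)\ge\max\{\sqrt{2N(\phi_0)q},\,q\}$ we get $d(P)\le\bar\kappa^{-1}\log(1/P)+O(1)$ as $P\to0$. Eq. (6) therefore gives

$$
W\ge U(a)\Big[(\xi-\bar\kappa^{-1})\log\frac1{U(a)}-O(1)\Big],
$$

which is positive for $a$ near $\phi_0$. So $W>0$ for all small $\sigma$, and by (i) for all $\sigma$.

Suppose now that $\kappa\xi<1$. Just above $\phi_0$,

$$
G=\frac C{\xi^2}(1-\kappa\xi)(\phi-\phi_0)+O\big((\phi-\phi_0)^2\big)>0 . \tag{16}
$$

For small $\sigma$, a bound state would lie entirely in this range, because $\phi\le\Phi$. The argument following Eq. (14) excludes this, so $\sigma_c>0$.

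For (v), fix $y$ and let $\delta\to0$. A nearly optimal regular profile, pinned or not, has solvent part at most $I_0(\phi_0)-I_0(1)+o(1)$, which tends to zero. Therefore $b-\phi(0)\to0$. For pinned profiles this means $b\to\phi_0$, and so

$$
\omega_\infty=I_0(\phi_0)+o(\sigma^{1+\nu}).
$$

If a bound state exists, Eq. (13) gives $U(b)\to0$, so $b$ approaches $\phi_0$ or $\phi_h$. Eq. (16), which holds uniformly in $\delta$, excludes $\phi_0$. The whole profile thus lies near $\phi_h$, where $U\ge\delta$, and Eq. (10) gives $\omega\ge I(\phi_h)-o(\sigma^{1+\nu})$. Conversely, the flat profile at $\phi_h$ always gives $\omega\le I(\phi_h)$.

To leading order, then, $W=2[I_0(\phi_0)-I(\phi_h)]$ when this is positive. When it is negative to leading order, no bound state exists. With salt, $\Psi\simeq\sqrt{2R}$, and with counterions only, $\Psi=\log R$. The difference is accordingly a positive multiple of

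$$
r-2\int_0^1\sqrt{t^2+y^{-2}}\,dt\qquad\text{or}\qquad 2\log r-\int_0^1\log\Big(1+\frac1{y^2t^2}\Big)dt .
$$

Each expression increases strictly with $y$, from $-\infty$ to a positive limit. Evaluating the integrals gives $W$ in Eqs. (7) and (8), and (i) gives $\sigma_c$.

In the bound state, Eqs. (3) and (15) show that $q-m^2/2\varepsilon$ rises from $U(\phi(0))\ge\delta$ to $U(b)$. Since $U_\phi(\phi(0))\ge0$, we have $b\ge\phi(0)\ge\phi_h$. Eq. (13) with $\phi=\phi_h$ then gives $U(b)\le\delta+o(\delta)$. Hence

$$
D_e\simeq2\int_0^\sigma\frac{dm}{\varrho(\delta+m^2/2\varepsilon_h)},
$$

which gives the stated distances.

Finally, with salt and fixed $D$, all terms of Eq. (1) are nonnegative and $\Omega(D)=O(\delta)$. The minimizing composition is therefore uniformly close to $\phi_0$ or to $\phi_h$. Its solvent part is at least $0$ or $\delta D$, respectively. Its electrostatic part equals the Debye–Hückel energy of that phase up to $o(\delta)$. Uniform compositions attain both values, and Eq. (9) follows.

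The bounds (4) and (6) are sharp near coexistence. Let $\gamma$ be the limit of $K(\phi_h)$, the tension between the two phases. Suppose that the limiting $G$ is positive on $(\phi_h,1)$, so that $\phi_+\to\phi_h$. For a fixed, large enough $\sigma$, the choice $a=\beta=\phi_h$ is admissible for all small $\delta$. Both bounds then tend to $2\gamma$, so $W\to2\gamma$. Eq. (5) also shows that $\Omega(D)<\Omega(\infty)$ out to asymptotically the Kelvin distance $2\gamma/\delta$ of capillary condensation [17].

Charge thus plays opposite roles in a pure solvent and in a mixture. In a pure solvent, more charge means more repulsion. In a mixture, the bound plates lie in wetter liquid than isolated plates do, so additional charge costs less in the bound state. Result (i) shows that the added double-layer repulsion never outweighs this gain, and Eq. (4) shows that the gain saturates.

Some questions remain open. We have not decided the borderline case $\kappa\xi=1$, and there is a gap between our explicit conditions for $\sigma_c=\infty$ and for $\sigma_c<\infty$. The distance $D_t$ is determined only in the limit (9). Like Ref. [7], we work within mean-field theory, with laterally uniform states, equal charges and equal solvation of the two ions. Result (i) also relies on the absence of a chemical surface field. Within these limits, it predicts that chemically neutral particles that bind in a given mixture cannot be unbound by charging them further.
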